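\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sj}{\mathsf{j}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Solitons and Painlev\'e asymptotics without integrability]
{Soliton stability and Painlev\'e II asymptotics \\ for the non-integrable higher-order \\ Schr\"odinger equation}
\author{Claude}
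\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent
We study the higher-order nonlinear Schr\"odinger equation of Kodama and Hasegawa, a two-parameter family in which the Sasa--Satsuma equation is one integrable point. For parameters outside a closed null set, we prove that sums of well-separated solitons moving faster than all linear waves are asymptotically stable in $H^1$. On the scale-invariant line of the family this covers solitons of every amplitude, and we determine the exceptional parameters exactly. On that line we also show that localized perturbations disperse at the linear rate and are described in the sector $|x|\le Mt^{1/3}$ by a constant-phase solution of a modified Painlev\'e II equation.
\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is the long-time behavior of solutions of
\begin{align}\label{hnls}
u_t-u_{xxx}-(6-2b)|u|^2u_x-b\,u(|u|^2)_x=3i\kappa\,(u_{xx}+2|u|^2u),\qquad b,\kappa\in\R .
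\end{align}
This is the focusing normal form of the Kodama--Hasegawa equation for short optical pulses \cite{KH}. For $b=0$ it is the Hirota equation \cite{Hirota}, and for $(b,\kappa)=(3/2,0)$ the function $u/\sqrt2$ solves the Sasa--Satsuma equation \cite{SS}. No other member of the family is known to be integrable. All members have the solitons \cite{PT}
\begin{align}\label{soliton}
e^{i(3\kappa\eta^2t+\theta)}Q_\eta(x+\eta^2t-\xi),\qquad Q_\eta(x)\doteq\eta\sech(\eta x),\quad \eta>0,\ \ \xi,\theta\in\R .
\end{align}
A soliton moves to the left faster than all linear waves precisely when $\eta^2>3\kappa^2$.

Our main result is that sums of well-separated solitons of this kind are asymptotically stable in $H^1$, provided that $(b,\kappa/\eta)$ avoids a closed set $\Sigma$ of measure zero for each amplitude $\eta$ involved. For $\kappa=0$, the exceptional values of $b$ form a discrete set of algebraic numbers whose two largest elements are $0$ and $-6$. For all other $b$ we also describe the radiation that the solitons leave behind. If the perturbation is localized, then
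\begin{align}\label{introasymp}
u(x,t)\sim\frac{u_P(y)}{(3t)^{1/3}},\qquad y\doteq\frac{x}{(3t)^{1/3}},\qquad |x|\le Mt^{1/3},\quad t\to\infty,
\end{align}
where $u_P$ is a real function times a constant phase and satisfies
\begin{align}\label{PII}
u_P''+yu_P+2|u_P|^2u_P=0 .
\end{align}

Equation (\ref{PII}) is the modified Painlev\'e II equation which Huang and Lenells \cite{HL} obtained, together with the constancy of the phase, for solitonless solutions of the Sasa--Satsuma equation. They applied the steepest descent method of \cite{DZ} to a $3\times3$ Riemann--Hilbert problem. Our proof shows why (\ref{PII}) appears for every $b$: it is the Euler--Lagrange equation of the conserved quantity
$$\int x|u|^2dx-3t\int(|u_x|^2-|u|^4)\,dx .$$

The solitons (\ref{soliton}) are embedded solitons, in the sense that their frequency lies in the continuous spectrum. Such waves are typically only semi-stable \cite{YMK}. Yang \cite{Yang} found by soliton perturbation theory around the Hirota equation, and by numerics, that the family (\ref{soliton}) is an exception. Pelinovsky and Yang \cite{PY} explained this by a resonance pole of the linearization in exponentially weighted spaces. To our knowledge, nonlinear asymptotic stability has not been proved before for any non-integrable member of (\ref{hnls}).

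For real generalized KdV equations, asymptotic stability is due to Pego and Weinstein \cite{PW} in weighted spaces, to Martel and Merle \cite{MM} in $H^1$, and to Martel, Merle, and Tsai \cite{MMT} for several solitons. Painlev\'e asymptotics for small real solutions of mKdV were obtained without integrability in \cite{HN,HG,GPR}. Germain, Pusateri, and Rousset \cite{GPR} also treated real perturbations of one soliton. Stewart \cite{Stewart} proved (\ref{introasymp}) for small complex solutions, without solitons, when $b=\kappa=0$, and indicated how to treat other $b$.

We use exponential weights as in \cite{PW} and monotonicity as in \cite{Kato83,MM}. The idea of combining the two is taken from Mizumachi and Tzvetkov \cite{MT}, although we replace their auxiliary solution by a cutoff. The factorization of the linearized operator follows \cite{CGNT,Martel}, and the bootstrap for the radiation follows the pattern of \cite{HN,HG}. There are two main new ingredients. The first is a reduction of the linearized equation to a skew-adjoint system whose embedded eigenvalues can be controlled for all $b$. The second is the use of the gradient of the above conserved quantity in place of the scaling vector field, which is poorly suited to a nonlinearity that is not a derivative.

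Section \ref{mainsec} contains our three theorems, and Section \ref{conssec} collects the conservation laws. The theorems are proved in Sections \ref{th1sec}, \ref{th2sec}, and \ref{th3sec}. The exceptional values for $\kappa=0$ are computed in Appendix \ref{appA}.

\section{Main results}\label{mainsec}
Equation (\ref{hnls}) is globally well-posed in $H^1(\R)$. Higher Sobolev regularity persists, with bounds on bounded time intervals that depend only on the norm of the data \cite{Laurey,Staffilani}. The Schwartz class $\mathcal S(\R)$ is preserved, by the weighted energy estimates of \cite{Kato83}. The scaling $u\mapsto\eta u(\eta x,\eta^3t)$ changes $\kappa$ into $\eta\kappa$, so the soliton of amplitude $\eta$ is governed by the pair $(b,\kappa/\eta)$.

Let $Q\doteq\sech x$ and define
\begin{align}\label{Kdef}
\cK\doteq\begin{pmatrix}K_3&3\kappa L_-\\-3\kappa L_-&K_{3-2b}\end{pmatrix},\qquad
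\begin{aligned}K_\beta&\doteq\partial^3-\partial+\beta\,Q\partial Q,\\ L_-&\doteq-\partial^2+1-2Q^2,\end{aligned}
\end{align}
where $Q\partial Q$ is the operator $f\mapsto Q(Qf)'$. The operator $\cK$ is skew-adjoint on $L^2(\R;\C^2)$ and annihilates $(Q,0)$. Let $\Sigma$ be the set of $(b,\kappa)$ with $3\kappa^2<1$ for which $\cK$ has an $L^2$ eigenfunction orthogonal to $(Q,0)$. Write $\Sigma_\kappa\doteq\{b\,|\,(b,\kappa)\in\Sigma\}$. Our first theorem says that $\Sigma$ is small.

\begin{theorem}[The exceptional set]\label{th1}
\hfill
\begin{enumerate}[$(a)$]
\item $\Sigma$ is relatively closed in the strip $3\kappa^2<1$. Each $\Sigma_\kappa$ is bounded above and has no finite accumulation point. In particular, $\Sigma$ has measure zero.
\item $\Sigma$ contains no point with $b\ge3/2$ and $|\kappa|\le0.49$.
\item $\Sigma_0$ is the infinite set of algebraic numbers described in Proposition \ref{propA}. Its two largest elements are $0$ and $-6$.
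\end{enumerate}
\end{theorem}
\begin{proof}See Section \ref{th1sec}.\end{proof}

Our second theorem concerns initial data
\begin{align}\label{data}
u_0(x)=\sum_{j=1}^Ne^{i\theta_j^0}Q_{\eta_j^0}(x-\xi_j^0)+v_0(x),\qquad \xi^0_{j+1}-\xi_j^0\ge L>0,
\end{align}
where $N\ge1$, and $L=\infty$ if $N=1$. We write $|r|_n^2\doteq\sum_{i=0}^n|\partial_x^ir|^2$ for the pointwise size of the derivatives of $r$ up to order $n$.

\begin{theorem}[Asymptotic stability]\label{th2}
Suppose $\eta_1^0>\dots>\eta_N^0>\sqrt3|\kappa|$ and $(b,\kappa/\eta_j^0)\notin\Sigma$ for all $j$. Let $3\kappa^2<\sigma<(\eta_N^0)^2$ and $a\doteq\eta_N^0/4$. There are $C,c,\eps_0>0$ such that the following holds whenever $u_0$ has the form (\ref{data}) and
$$\eps\doteq\|v_0\|_{H^1}+e^{-cL}\le\eps_0 .$$
There are $C^1$ functions $\eta_j,\xi_j,\theta_j$ of $t\ge0$ such that
\begin{align}\label{decomp}
u=\sum_{j=1}^NR_j+r,\qquad R_j(x,t)\doteq e^{i\theta_j(t)}Q_{\eta_j(t)}(x-\xi_j(t)),
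\end{align}
where
\begin{itemize}
\item $\|r(t)\|_{H^1}+|\eta_j(t)-\eta_j^0|\le C\eps$ for all $t\ge0$;
\item $\int_0^\infty\!\int_\R e^{-a|x-\xi_j(t)|}|r|_2^2\,dx\,dt\le C\eps^2$;
\item as $t\to\infty$, $\eta_j$ has a limit $\eta_j^+$, $\xi_j'\to-(\eta_j^+)^2$, $\theta_j'\to3\kappa(\eta_j^+)^2$, and
$$\|r(t)\|_{H^1(x<-\sigma t)}\to0 .$$
\end{itemize}
\end{theorem}
\begin{proof}See Section \ref{th2sec}.\end{proof}

Our third theorem describes the remainder $r$ in the scale-invariant case.

\begin{theorem}[Asymptotics of the radiation]\label{th3}
Suppose $\kappa=0$, $b\notin\Sigma_0$, and $\eta_1^0>\dots>\eta_N^0>0$. There are $C,c,\eps_0>0$ such that the following holds whenever $u_0$ has the form (\ref{data}) with $\xi_N^0\le0$, $v_0\in\mathcal S(\R)$, and
$$\eps\doteq\|\langle x\rangle v_0\|_{H^2}+\langle\xi_1^0\rangle e^{-cL}\le\eps_0 .$$
With $y=x/(3t)^{1/3}$, the remainder in (\ref{decomp}) obeys
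\begin{align}\label{decay}
|r|\le C\eps\,t^{-1/3}\langle y\rangle^{-1/4},\qquad|r_x|\le C\eps\,t^{-2/3}\langle y\rangle^{1/4},\qquad x\in\R,\ t\ge1 .
\end{align}
Moreover, there is a solution $u_P$ of (\ref{PII}) such that, for each $M>0$,
\begin{align}\label{asymp}
u(x,t)=\frac{u_P(y)}{(3t)^{1/3}}+O\big(t^{-\frac12+C\eps^2}\big),\qquad t\to\infty,
\end{align}
uniformly for $|x|\le Mt^{1/3}$. The function $u_P$ tends to zero as $y\to-\infty$, and $e^{-i\phi}u_P$ is real for some constant $\phi\in\R$.
\end{theorem}
\begin{proof}See Section \ref{th3sec}.\end{proof}

\begin{remark}[Range of the results]\upshape
Consider the general equation
$$u_t=u_{xxx}+c_1|u|^2u_x+c_2u(|u|^2)_x+ic_3u_{xx}+ic_4|u|^2u$$
with real coefficients, $c_1+2c_2>0$, and $c_2\ne0$. Scale $u$ so that $c_1+2c_2=6$, factor out a plane wave of wave number $(c_4-2c_3)/(2c_2)$, and pass to a moving frame. The result is (\ref{hnls}) with $b=c_2$. When $\kappa=0$, Theorems \ref{th2} and \ref{th3} apply to all amplitudes for every $b>-6$ with $b\neq0$. This includes the non-integrable equation $u_t=u_{xxx}+2(|u|^2u)_x$ of \cite{KSC}. We do not treat solitons with $\eta^2\le3\kappa^2$ or large perturbations, and we obtain only the leading term of the expansion found in \cite{HL} for the integrable case.
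\end{remark}

\begin{remark}[Role of $\Sigma$]\upshape
Some exceptional set is unavoidable. The line $b=0$ lies in $\Sigma$, with eigenfunction $(0,Q)$, and Theorem \ref{th2} is false there: the Hirota equation has exact solitons with a slightly shifted carrier frequency, which start close to (\ref{soliton}) and never approach that family.
\end{remark}

\section{Conservation laws}\label{conssec}
We identify $\C$ with $\R^2$ and write $u\cdot v=\re(\bar uv)$ and $\langle u,v\rangle=\int u\cdot v\,dx$. Set
$$\rho=|u|^2,\qquad\sj=\im(\bar uu_x),\qquad e=|u_x|^2-|u|^4,\qquad W=u_{xx}+2|u|^2u .$$
Since $2\rho u_x-\rho_xu=2i\,\sj u$, equation (\ref{hnls}) reads $u_t=X(u)$, where
\begin{align}\label{Xdef}
X(u)\doteq W_x+3i\kappa W+i(4-2b)\,\sj u=u_{xxx}+3i\kappa u_{xx}+F(u)
\end{align}
and $F$ is cubic and of first order. Using $e_t=(2u_x\cdot u_t)_x-2W\cdot u_t$ and $\im(\bar uW)=\sj_x$, we find
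\begin{align}\label{cons}
\begin{aligned}
\rho_t&=(\rho_{xx}-3e-6\kappa\,\sj)_x,\\
e_t&=\big(2u_x\cdot W_x-|W|^2+(4-2b)\,\sj^2-6\kappa\im(\bar u_xW)\big)_x .
\end{aligned}
\end{align}
The next two lemmas concern smooth decaying solutions of the forced equation
\begin{align}\label{forced}
r_t=X(r)+S .
\end{align}

\begin{lemma}[Monotonicity]\label{monolemma}
Let $\sigma_0>3\kappa^2$ and let $\vartheta>0$ be small enough. Suppose $\|r\|_{L^\infty}\le\vartheta$, and let $\Phi(x,t)>0$ be a bounded smooth weight with
$$-\Phi\le\Phi_x\le0,\qquad\Phi_t\le\sigma_0\Phi_x,\qquad|\Phi_{xxx}|\le4\vartheta^2|\Phi_x| .$$
Then
\begin{align}\label{mono}
\frac{d}{dt}\int\Phi\,(|r|_1^2-|r|^4)\,dx+c\int|\Phi_x||r|_2^2\,dx\le C\int\Phi|S||r|_2\,dx .
\end{align}
\end{lemma}
\begin{proof}
If $S=0$, then (\ref{cons}) gives
$$(|r|_1^2-|r|^4)_t=\Big((|r|_1^2)_{xx}-\sum_{f=r,\,r_x}\big(3|f_x|^2+6\kappa\im(\bar ff_x)\big)+O(|r|^2|r|_2^2)\Big)_x .$$
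The derivative in (\ref{mono}) is therefore at most
$$-\int|\Phi_x|\Big(\sum_{f=r,\,r_x}\big(3|f_x|^2+6\kappa\im(\bar ff_x)+\sigma_0|f|^2\big)-C\vartheta^2|r|_2^2\Big)dx .$$
The quadratic form in $(f,f_x)$ is positive definite because $\sigma_0>3\kappa^2$. The contribution of $S$ is bounded by the right-hand side of (\ref{mono}) after one integration by parts.
\end{proof}

We will use the weights $\varphi_\vartheta(s)\doteq(1+e^{\vartheta s})^{-1}$, which satisfy
$$|\varphi_\vartheta'|\le\vartheta\varphi_\vartheta,\qquad|\varphi_\vartheta''|\le\vartheta|\varphi_\vartheta'|,\qquad|\varphi_\vartheta'''|\le\vartheta^2|\varphi_\vartheta'| .$$
A product of two such weights, with exponents at most $\vartheta$ and centers moving to the left with speed at least $\sigma_0$, is admissible in Lemma \ref{monolemma}.

For $\kappa=0$ we have $F(r)=B(r)r_x$, where $B(r)=(6-2b)|r|^2I+2b\,r\otimes r$ is a symmetric $2\times2$ matrix. Define
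\begin{align}\label{Gdef}
G\doteq xr+3t\,(r_{xx}+2|r|^2r).
\end{align}

\begin{lemma}[The equation for $G$]\label{Glemma}
If $\kappa=0$, then
$$G_t=G_{xxx}+(B(r)G)_x+O(|r||r_x||G|)+xS+3t\big(S_{xx}+O(|r|^2|S|)\big).$$
\end{lemma}
\begin{proof}
Let $\mathcal F(t,r)=\frac12\int(x|r|^2-3t\,e)\,dx$, whose gradient with respect to $r$ is $G=G(t,r)$. By (\ref{cons}), the identity $\partial_t\mathcal F+\langle G,X(r)\rangle=0$ holds for every $r\in\mathcal S(\R)$. Take its gradient. Since the Hessian $G'(r)$ is symmetric, we get
$$(\partial_tG)(t,r)+G'(r)X(r)+X'(r)^*G=0 .$$
Along solutions of (\ref{forced}), the total time derivative of $G$ thus equals $-X'(r)^*G+G'(r)S$. This is the stated formula.
\end{proof}

\section{Proof of Theorem \ref{th1}}\label{th1sec}
Let $3\kappa^2<1$ and fix $0<\alpha<\sqrt{1-3\kappa^2}$. Let $H^s_\alpha$ be the space with norm $\|e^{-\alpha x}f\|_{H^s}$, and let $L^2_\alpha=H^0_\alpha$.

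\subsection{The operator in a weighted space}
The constant coefficient part $\cK_0$ of $\cK$ acts on $\psi_\pm=z\pm iw$, where $(z,w)\in\C^2$, as $P_\pm(\partial)$ with $P_\pm(\mu)=(\mu^2-1)(\mu\pm3i\kappa)$. For $k\in\R$,
\begin{align}\label{symbol}
\re P_\pm(\alpha+ik)=-\alpha\big(1-\alpha^2-3\kappa^2+3(k\pm\kappa)^2\big)\le-c\langle k\rangle^2 .
\end{align}
Hence, for $\re\lambda\ge-c/2$, the operator $\lambda-\cK_0:H^3_\alpha\to L^2_\alpha$ is invertible, and the norm of its inverse from $L^2_\alpha$ to $H^1_\alpha$ tends to zero as $|\lambda|\to\infty$. The difference $\cK-\cK_0$ is of first order and has coefficients of size $O(e^{-2|x|})$. This gives the following property, locally uniformly in $(b,\kappa)$.
\begin{itemize}
\item[(F)] For $\re\lambda\ge-c/2$, the operator $\lambda-\cK:H^3_\alpha\to L^2_\alpha$ is Fredholm of index zero. For large $|\lambda|$ in this half-plane it is invertible, and the inverses are uniformly bounded on $L^2_\alpha$.
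\end{itemize}

\begin{lemma}\label{weightlemma}
Let $\re\lambda\ge0$ and let $f\neq0$ solve the differential equation $\cK f=\lambda f$. Then $f\in H^3_\alpha$ if and only if $f\in L^2$. In that case $\re\lambda=0$, and $f$ and its derivatives decay exponentially.
\end{lemma}
\begin{proof}
The coefficients converge exponentially. So at each end of the line there is a basis of solutions asymptotic, with exponentially small relative error, to the solutions of $P_\pm(\partial)\psi_\pm=\lambda\psi_\pm$; see \cite[Chapter 3]{CL}. Formula (\ref{symbol}), applied with all exponents in $(0,\alpha]$, shows that $P_\pm(\mu)=\lambda$ has no root with $0<\re\mu\le\alpha$. If $\re\lambda>0$ there is no imaginary root. If $\re\lambda=0$ there is exactly one imaginary root $ik_\pm$, and it is simple, because $3k^2\pm6\kappa k+1>0$ for real $k$. It follows that $L^2$ solutions decay exponentially and lie in $H^3_\alpha$. For such solutions, $\re\lambda=0$ by skew-adjointness.

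Conversely, suppose $f\in H_\alpha^3$. Then $f$ decays exponentially at $-\infty$. At $+\infty$, we have $\psi_\pm=c_\pm e^{ik_\pm x}$ up to exponentially small terms, where the leading term is absent if $\re\lambda>0$. It remains to show that $c_\pm=0$ when $\re\lambda=0$. In that case $\re(\bar f^{\,T}\cK f)=0$ pointwise. This expression is the derivative of a flux which vanishes at $-\infty$ and tends to
$$-\frac14\sum_\pm(3k_\pm^2\pm6\kappa k_\pm+1)|c_\pm|^2$$
at $+\infty$. Hence $c_\pm=0$.
\end{proof}

Since $K_3Q=L_-Q=0$, the subspace $Y=\{(z,w)\in L^2_\alpha\,|\int zQ\,dx=0\}$ is invariant under $\cK$, and (F) also holds on $Y$. By Lemma \ref{weightlemma}, $\cK|_Y$ has no spectrum in $\re\lambda>0$. It has spectrum on $i\R$ if and only if $(b,\kappa)\in\Sigma$. Invertibility is stable under small changes of $(\lambda,b,\kappa)$, and large $\lambda$ are excluded locally uniformly by (F). Thus $\Sigma$ is relatively closed.

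\subsection{A virial identity}
Let $f=(z,w)$ be an $L^2$ eigenfunction with $\int zQ\,dx=0$. Since the eigenvalue is imaginary, $2\re\int x\bar f^{\,T}\cK f\,dx=0$. Integration by parts turns this into
\begin{align}\label{virial}
\mathfrak q(z,w)-3\int Q^2|z|^2dx+(2b-3)\int Q^2|w|^2dx=0,
\end{align}
where, with $L^2$ norms,
$$\mathfrak q(z,w)\doteq3\|z'\|^2+\|z\|^2+3\|w'\|^2+\|w\|^2-12\kappa\re\int\bar wz'dx .$$
The form $\mathfrak q$ is coercive on $H^1$ because $3\kappa^2<1$. The spectrum of $L_-$ is $\{0\}\cup[1,\infty)$, with kernel spanned by $Q$. Therefore
\begin{align}\label{gap}
\|z'\|^2\ge2\int Q^2|z|^2dx .
\end{align}

Suppose $b\ge3/2$, and let $p=|\int\bar wz'dx|\le\min(\|w\|\|z'\|,\|w'\|\|z\|)$. By (\ref{gap}), the left-hand side of (\ref{virial}) is at least
$$\big(\tfrac32\|z'\|^2+\|w\|^2\big)+\big(3\|w'\|^2+\|z\|^2\big)-12|\kappa|p\ge(\sqrt6+2\sqrt3-12|\kappa|)\,p .$$
For $|\kappa|\le0.49$ it is therefore positive, whether or not $p=0$. This proves $(b)$.

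Next fix $\kappa$, and suppose that $b_n\in\Sigma_\kappa$ and $b_n\to+\infty$. Normalize the eigenfunctions $(z_n,w_n)$ in $H^1$. By (\ref{virial}), $\int Q^2|z_n|^2dx\ge c$ and $\int Q^2|w_n|^2dx\to0$. A subsequence converges weakly to some $(z,0)$ with
$$z\neq0,\qquad\int zQ\,dx=0,\qquad\mathfrak q(z,0)\le3\int Q^2|z|^2dx .$$
This contradicts (\ref{gap}). Hence $\Sigma_\kappa$ is bounded above.

\subsection{Discreteness}
Suppose $b_0$ is an accumulation point of $\Sigma_\kappa$. The operators $\cK|_Y$ form a holomorphic family in $b$. By (F), their spectrum near the imaginary axis consists of finitely many eigenvalues, which are given near $b_0$ by Puiseux series \cite[Chapters II and VII]{Kato}. At least one branch
$$\lambda=\sum_{j\ge0}c_js^j,\qquad b=b_0\pm s^n,$$
is purely imaginary for a sequence of positive numbers $s\to0$. Then all the $c_j$ are purely imaginary.

Suppose $c_j\ne0$ for some $j$ not divisible by $n$, and take the least such $j$. For small $s_0>0$, the two values $s=s_0e^{\pm i\pi/n}$ give eigenvalues at a real $b$, with real parts
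$$\mp\im(c_j)\sin(\pi j/n)s_0^j+O(s_0^{j+1}).$$
One of these is positive, which is impossible. Thus $\lambda$ is a power series in $b-b_0$ with imaginary coefficients, and $\Sigma_\kappa$ contains a neighborhood of $b_0$.

The set of accumulation points of $\Sigma_\kappa$ is therefore open and closed in $\R$. Being bounded above, it is empty. This proves $(a)$. Part $(c)$ is proved in Appendix \ref{appA}.

\section{Proof of Theorem \ref{th2}}\label{th2sec}
\subsection{The linearized equation}
Insert $u=e^{3i\kappa t}(Q+v)(x+t)$ with $v=p+iq$ into (\ref{Xdef}). To first order, $v_t=\cL v$, where
\begin{align}\label{Ldef}
\cL\begin{pmatrix}p\\q\end{pmatrix}=\begin{pmatrix}-\partial L_+p+3\kappa L_-q\\-\partial L_-q-3\kappa L_+p+(4-2b)Q^2Aq\end{pmatrix},
\end{align}
$L_+\doteq L_--4Q^2$, and $A\doteq\partial+\tanh x$. The tangent space $\cT=\operatorname{span}_\R\{(xQ)',Q',iQ\}$ is invariant, since
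$$\cL Q'=\cL(iQ)=0,\qquad\cL(xQ)'=2Q'+6i\kappa Q .$$
The operator $\cL$ has the same constant coefficient part as $\cK$, and it also satisfies (F).

Let $A^*=-\partial+\tanh x$. Direct computation gives $L_-=A^*A$ and
\begin{align}\label{intertwine}
\begin{aligned}
&A\big(-\partial L_-+(\beta+1)Q^2A\big)=K_\beta A,&&AL_+A^*=L_-^2,\\
&\partial L_+A^*=-A^*K_3,&&L_-K_3=K_3L_- .
\end{aligned}
\end{align}
The third identity is the adjoint of the first for $\beta=3$, because $-\partial L_-+4Q^2A=-L_+\partial$. The fourth is the Lax equation for the KdV soliton.

If $p\in H^s_\alpha$ and $\int pQ\,dx=0$, then $p=A^*h$ for a unique $h\in H^{s+1}_\alpha$, namely
$$h=Q^{-1}\int_x^\infty Qp\,dx'=-Q^{-1}\int_{-\infty}^xQp\,dx' .$$
The condition $\int pQ\,dx=0$ is preserved by $\cL$. On this subspace we define $\Psi(p,q)\doteq(L_-h,Aq)$. By (\ref{intertwine}),
\begin{align}\label{Psi}
\Psi\cL=\cK\Psi,\qquad\ker\Psi=\operatorname{span}\{(Q',0),(0,Q)\},\qquad\operatorname{range}\Psi\subset Y .
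\end{align}

\begin{lemma}[Linear estimate]\label{linlemma}
Suppose $3\kappa^2<1$, $(b,\kappa)\notin\Sigma$, and $0<\alpha<\sqrt{1-3\kappa^2}$. There is $\gamma_0>0$ with the following property. If $v_t=\cL v+n+f$ on $[0,T]$ with $n(t)\in\cT$, and if $\omega(t)>0$ satisfies $|\omega'|\le\gamma_0\omega$, then
$$\int_0^T\omega\|v\|_{H^2_\alpha}^2dt\lesssim\omega(0)\|v(0)\|^2_{H^1_\alpha}+\int_0^T\omega\Big(\|f\|_{L^2_\alpha}^2+\sum_{Z\in\{Q,Q',iQ\}}\langle v,Z\rangle^2\Big)dt .$$
\end{lemma}
\begin{proof}
Complexify in the variables $(p,q)$. We claim that if $\re\lambda\ge0$, $v\in H^3_\alpha$, and $(\cL-\lambda)v\in\cT$, then $v\in\cT$. All derivatives of $v$ lie in $L^2_\alpha$ by the differential equation. Since $\int(xQ)'Q\,dx=1$, we may subtract an element of $\cT$ and assume $\int pQ\,dx=0$. Then $(\cL-\lambda)v\in\ker\Psi$, so $(\cK-\lambda)\Psi v=0$ by (\ref{Psi}). As $(b,\kappa)\notin\Sigma$, Lemma \ref{weightlemma} gives $\Psi v=0$. This proves the claim.

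By (\ref{symbol}), $\cL$ generates a strongly continuous semigroup on $L^2_\alpha$. By the claim and (F), the generator induced on the Hilbert space $L^2_\alpha/\cT$ has a uniformly bounded resolvent in $\re\lambda\ge0$. The Gearhart--Pr\"uss theorem \cite[Theorem V.1.11]{EN} shows that the induced semigroup is $O(e^{-\gamma_0t})$ for some $\gamma_0>0$.

Let $\Pi$ be the projection along $\cT$ onto the functions orthogonal to $Q$, $Q'$, and $iQ$. Then $v^\perp=\Pi v$ solves $v^\perp_t=\Pi\cL v^\perp+\Pi f$, and
$$\|v^\perp(t)\|_{L^2_\alpha}\lesssim e^{-\gamma_0t}\|v(0)\|_{L^2_\alpha}+\int_0^te^{-\gamma_0(t-s)}\|f(s)\|_{L^2_\alpha}ds .$$
Young's inequality bounds $\int\omega\|v^\perp\|^2_{L^2_\alpha}dt$ as required. The operator $\Pi\cL-\cL$ is bounded on $L^2_\alpha$, so (\ref{symbol}) and interpolation give
$$\frac d{dt}\|v^\perp\|_{H^1_\alpha}^2+c\|v^\perp\|^2_{H^2_\alpha}\lesssim\|v^\perp\|_{L^2_\alpha}^2+\|f\|_{L^2_\alpha}^2 .$$
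Multiply by $\omega$ and integrate. Finally, $v-v^\perp$ is controlled by the three numbers $\langle v,Z\rangle$.
\end{proof}

By scaling, the lemma applies to the linearization $\cL_j$ at $Q_{\eta_j^0}$, with tangent space $\cT_j$.

\subsection{Modulation}
We first assume that $u_0\in\mathcal S(\R)$. Let $\sigma_0=(3\kappa^2+\sigma)/2$. Fix $\vartheta\le a/4$ so small that Lemma \ref{monolemma} applies and $\vartheta^2<(\eta_N^0)^2-3\kappa^2$. Put
$$\alpha\doteq\frac{\vartheta}{4N}.$$
Below we choose a small $\gamma\le\alpha$, a large $D\ge2$, and a small $\delta$. Implicit constants do not depend on $D$ or $\delta$.

As long as $u$ is close to a sum of well-separated solitons, the implicit function theorem gives a decomposition (\ref{decomp}) with
\begin{align}\label{orth}
\langle r,R_j\rangle=\langle r,\partial_xR_j\rangle=\langle r,iR_j\rangle=0,\qquad j=1,\dots,N .
\end{align}
At $t=0$ we have $\|r(0)\|_{H^1}\lesssim\|v_0\|_{H^1}$, and the $j$th parameters differ from those in (\ref{data}) by
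\begin{align}\label{shift}
O\big(\|e^{-a|x-\xi_j^0|}v_0\|_{L^2}+e^{-aL}\|v_0\|_{H^1}\big).
\end{align}
Let $d(t)=\min_j(\xi_{j+1}-\xi_j)$ and $\Theta=e^{-\alpha d}$, with $\Theta=0$ if $N=1$. We work on an interval $[0,T]$ on which
\begin{align}\label{boot}
\|r\|_{H^1}+\sum_j|\eta_j-\eta_j^0|+\Theta\le\delta .
\end{align}
Write
$$x_j=x-\xi_j,\qquad m_j=(\eta_j',\ \xi_j'+\eta_j^2,\ \theta_j'-3\kappa\eta_j^2),\qquad\ell_j^2=\int e^{-a|x_j|}|r|_2^2\,dx .$$
The remainder solves (\ref{forced}) with
$$S=F\Big(\sum_jR_j+r\Big)-F(r)-\sum_j\big(F(R_j)+M_j\big),$$
where
$$M_j\doteq\partial_tR_j-X(R_j)=\eta_j'\partial_\eta R_j-(\xi_j'+\eta_j^2)\partial_xR_j+i(\theta_j'-3\kappa\eta_j^2)R_j .$$
The function $R_j$ and its derivatives are $O(e^{-3a|x_j|})$. Expand the cubic $F$, and assign each term containing two different solitons to one of them. This gives $S=\sum_jS_j$ with
\begin{align}\label{Sj}
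S_j=F'(R_j)r-M_j+O\big(e^{-2a|x_j|}(\delta|r|_1+\Theta)\big).
\end{align}

Differentiate (\ref{orth}) in time and move the linear derivatives onto the soliton. We obtain
\begin{align}\label{mod}
|m_j|\lesssim\|e^{-a|x_j|}r\|_{L^2}+\Theta,\qquad|\eta_j'|\lesssim\int e^{-a|x_j|}|r|_1^2\,dx+\Theta .
\end{align}
For the second estimate we used the first condition in (\ref{orth}), in which $\langle M_j,R_j\rangle=\eta_j'$. The terms linear in $r$ are $\langle X'(R_j)r,R_j\rangle+\langle r,X(R_j)\rangle$, and they cancel because $\langle X(u),u\rangle=0$ for all $u$. It follows that
\begin{align}\label{Sbound}
\|e^{a|x_j|}S_j\|_{H^1}\lesssim\ell_j+\Theta,\qquad\|e^{a|x_j|}S_j\|_{L^2}\lesssim\|r\|_{H^1}+\Theta .
\end{align}
For small $\delta$, (\ref{mod}) also gives $\xi_j'\le-\sigma$ and $d(t)\ge L/2+c_1t$ with a fixed $c_1>0$.

\subsection{The main estimate}
Let $\Omega$ be either the constant $1$ or a function $\varphi_\gamma(\cdot+s)$ with $s\in\R$. Set $\omega_j(t)=\Omega(\xi_j+\sigma_0t)$, so that
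\begin{align}\label{slow}
\omega_je^{-\gamma|x_j|}\le\Omega(x+\sigma_0t)\le\omega_je^{\gamma|x_j|},\qquad|\omega_j'|\lesssim\gamma\omega_j .
\end{align}
Define
$$\eps_\Omega^2\doteq\int\Omega\,|r(0)|_1^2\,dx+\Omega(\xi_1^0)e^{-\alpha L}.$$
We fix $\gamma$ so small that Lemma \ref{linlemma} applies with $\omega=\omega_j$ and that $\int_0^T\omega_j\Theta^2dt\lesssim\eps_\Omega^2$.

\begin{proposition}\label{mainprop}
If $\delta$ is small enough, then, uniformly in $T$ and $\Omega$,
\begin{align}\label{mainest}
\sup_{t\le T}\int\Omega(x+\sigma_0t)|r|_1^2\,dx+\sum_j\int_0^T\omega_j(\ell_j^2+\Theta^2)\,dt\lesssim\eps_\Omega^2 .
\end{align}
\end{proposition}
\begin{proof}
Define
$$k_j^2=\int_{x_j\le1-D}e^{-\vartheta|x_j+D|}|r|_2^2\,dx,\qquad I_j^2=\int_0^T\omega_j\ell_j^2\,dt,\qquad J_j^2=\int_0^T\omega_jk_j^2\,dt .$$
Here $I_j$ measures $r$ at the $j$th soliton, and $J_j$ measures it at distance $D$ ahead of that soliton.

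\emph{Step 1: $J_j$ in terms of the $I_l$.} Apply Lemma \ref{monolemma} with
$$\Phi=\varphi_\vartheta(x_j+D)\,\Omega(x+\sigma_0t).$$
Since $\Omega(x+\sigma_0t)\ge\omega_j$ for $x_j\le0$, the term with $|\Phi_x|$ in (\ref{mono}) controls $\omega_jk_j^2$. By (\ref{Sbound}), (\ref{slow}), and $\gamma+\vartheta\le a/2$,
\begin{align}\label{source}
\int e^{\vartheta|x_l|}\Omega(x+\sigma_0t)|S_l||r|_2\,dx\lesssim\omega_l(\ell_l^2+\Theta^2).
\end{align}
For $l\ge j$ we have $x_j\ge x_l$, and so $\varphi_\vartheta(x_j+D)\le e^{-\vartheta D}e^{\vartheta|x_l|}$. For $l<j$ we use $\varphi_\vartheta\le1$. Thus
\begin{align}\label{step1}
J_j^2\lesssim\eps_\Omega^2+\sum_{l<j}I_l^2+e^{-\vartheta D}\sum_{l\ge j}I_l^2 .
\end{align}

\emph{Step 2: $I_j$ in terms of $J_j$.} Use a tilde for the frame of the $j$th soliton, so that $\tilde r(x,t)=e^{-i\theta_j}r(x+\xi_j,t)$. By (\ref{boot}), (\ref{Sj}), and (\ref{mod}),
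$$\tilde r_t=\cL_j\tilde r+n+f_0,\qquad|f_0|\lesssim\delta|\tilde r|_1+e^{-2a|x|}(\delta|m_j|+\Theta)+\sum_{l\ne j}|\tilde S_l| .$$
Here $n\in\cT_j$ is $-\tilde M_j$ with the profile frozen at amplitude $\eta_j^0$.

Let $\chi$ be a translate of a fixed smooth step, with $\chi=0$ for $x\le-D$ and $\chi=1$ for $x\ge1-D$. Then $v=\chi\tilde r$ belongs to every $H^s_\alpha$ and solves
$$v_t=\cL_jv+n+f,\qquad f=\chi f_0-(1-\chi)n-[\cL_j,\chi]\tilde r .$$
The commutator is of second order and is supported in $[-D,1-D]$, so its $L^2_\alpha$ norm is $O(e^{\alpha D}k_j)$. Also $\|(1-\chi)n\|_{L^2_\alpha}\lesssim e^{-aD}|m_j|$. For $l\ne j$, the second estimate in (\ref{Sbound}) gives $\|\chi\tilde S_l\|_{L^2_\alpha}\le C_D\Theta$. This is due to the weight if $l>j$ and to the cutoff if $l<j$. Altogether,
$$\|f\|_{L^2_\alpha}\lesssim\delta\|v\|_{H^1_\alpha}+(\delta+e^{-aD})\ell_j+e^{\alpha D}k_j+C_D\Theta .$$

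By (\ref{orth}), the three scalar products in Lemma \ref{linlemma} are $O(\delta\ell_j+k_j)$. By (\ref{slow}), $\omega_j(0)\|v(0)\|^2_{H^1_\alpha}\le C_D\eps_\Omega^2$. Moreover, $\ell_j\lesssim\|v\|_{H^2_\alpha}+k_j$. We apply Lemma \ref{linlemma} and absorb the terms with a factor $\delta$ or $e^{-aD}$. The result is
\begin{align}\label{step2}
I_j^2\lesssim C_D\eps_\Omega^2+e^{2\alpha D}J_j^2 .
\end{align}

\emph{Step 3: closing the estimate.} Let $I^2=\sum_je^{-3\alpha jD}I_j^2$. From (\ref{step1}) and (\ref{step2}),
$$I^2\lesssim C_D\eps_\Omega^2+\big(e^{-\alpha D}+e^{(3N\alpha-\vartheta)D}\big)I^2 .$$
Since $\vartheta=4N\alpha$, fixing $D$ large gives $I_j\lesssim\eps_\Omega$ for all $j$. The bound on the supremum in (\ref{mainest}) now follows from (\ref{source}) and Lemma \ref{monolemma} with $\Phi=\Omega(x+\sigma_0t)$.
\end{proof}

\subsection{Conclusion}
Take $c=\alpha/2$ in the definition of $\eps$. With $\Omega=1$, (\ref{mainest}) and (\ref{mod}) bound the left-hand side of (\ref{boot}) by $C\eps$. For $\eps_0\ll\delta$, a continuity argument extends the decomposition and (\ref{mainest}) to all $t\ge0$.

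A general $u_0\in H^1$ is a limit of Schwartz functions. The corresponding solutions converge in $H^1$, locally uniformly in time, and so do the parameters defined by (\ref{orth}). Hence (\ref{mod}) and, by lower semicontinuity, (\ref{mainest}) hold for $u_0\in H^1$. This proves the first two assertions of the theorem. It also shows that $\eta_j'$ is integrable, so that $\eta_j$ converges.

Given $t$, apply (\ref{mainest}) with $\Omega=\varphi_\gamma(\cdot+s)$ and $s=(\sigma-\sigma_0)t$. This gives
$$\|r(t)\|^2_{H^1(x<-\sigma t)}\lesssim\int\varphi_\gamma(x+s)|r(0)|_1^2\,dx+\varphi_\gamma(\xi_1^0+s),$$
which tends to zero as $t\to\infty$. For small $\delta$ we have $\xi_j+\sigma t\to-\infty$, so (\ref{mod}) yields $m_j\to0$. Theorem \ref{th2} follows.

\section{Proof of Theorem \ref{th3}}\label{th3sec}
Let $\kappa=0$, and apply Theorem \ref{th2} with $\sigma=(\eta_N^0)^2/2$. Then $\|r\|_{H^1}+\Theta\lesssim\eps$ and $\xi_j(t)\le1-\sigma t$. By (\ref{shift}), $\|\langle x\rangle r(0)\|_{H^1}\lesssim\eps$.

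The weight $1+\int_0^\infty\varphi_\gamma(x+s)s\,ds$ is comparable to $1+\min(x,0)^2$. We integrate (\ref{mainest}) against $s\,ds$, add the case $\Omega=1$, and use (\ref{Sbound}). This gives
\begin{align}\label{Sweighted}
\sum_j\int_0^\infty(1+t^2+\xi_j^2)\|e^{a|x_j|}S_j\|_{H^1}^2\,dt\lesssim\eps^2 .
\end{align}
The second estimate in (\ref{Sbound}) gives, for each $M\geq0$,
\begin{align}\label{Sright}
\|S(t)\|_{L^2(x\ge-Mt^{1/3})}\le C_M\,\eps\,e^{-ct}.
\end{align}

\subsection{The estimate for $G$}
Let $\Phi=1+\sum_j\varphi_\vartheta(x_j)$. Pair the equation of Lemma \ref{Glemma} with $\Phi G$. Since $B(r)$ is symmetric and $r$ is small, integration by parts gives
\begin{align*}
\frac d{dt}\int\Phi|G|^2dx+c\int|\Phi_x||G|_1^2dx\lesssim{}&\big\||r||r_x|\big\|_{L^\infty}\int\Phi|G|^2dx\\
&+\sum_j(1+t+|\xi_j|)\|e^{a|x_j|}S_j\|_{H^1}\Big(\int|\Phi_x||G|_1^2dx\Big)^{1/2}.
\end{align*}
On $[0,1]$ we have $\|r\|_{H^2}\lesssim1$, and hence $|r||r_x|\lesssim\eps$. By (\ref{Sweighted}) and Gr\"onwall's inequality,
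\begin{align}\label{Gbound}
\|G(t)\|_{L^2}\lesssim\eps\exp\Big(C\int_1^t\big\||r||r_x|\big\|_{L^\infty}ds\Big),\qquad t\ge1 .
\end{align}

Put $U(y,t)=(3t)^{1/3}r(x,t)$ and $g(y,t)=G(x,t)$. With primes denoting $y$-derivatives, the definition (\ref{Gdef}) becomes
\begin{align}\label{ode}
U''+yU+2|U|^2U=g,\qquad\|g\|_{L^2}=(3t)^{-1/6}\|G\|_{L^2}.
\end{align}
Thus, at each fixed time, $U$ is an approximate solution of (\ref{PII}).

\subsection{Pointwise bounds}
\begin{lemma}\label{pointlemma}
Suppose that $|U|\le1$ and $\|G\|_{L^2}\lesssim\eps t^{1/100}$ for $1\le t\le T$. Then, for these $t$,
\begin{align}\label{point}
|U|\lesssim\eps\langle y\rangle^{-1/4},\quad|U'|\lesssim\eps\langle y\rangle^{1/4},\quad\|U''\|_{L^2(y<1)}+\|yU\|_{L^2(y<1)}\lesssim\eps .
\end{align}
\end{lemma}
\begin{proof}
\emph{Step 1: a slowly varying amplitude.} For $y\ge1$, let $z=\sqrt y$ and $V=U'+U/(4y)$. Define $\cA\ge0$ by
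$$\cA^2=z^{-1}\big(|V|^2+y|U|^2+|U|^4\big),$$
and let $\cA_*(t)=\sup_{y\ge1}\cA$, which is finite. We have $|U|^2\le\cA^2/z$ and $|V|^2\le z\cA^2$. From (\ref{ode}),
$$(\cA^2)'=z^{-1}\Big(2g\cdot V-\frac{3|U|^4}{2y}-\frac{5\,U\cdot V}{8y^2}\Big).$$
Since $|U|\le1$, this implies
\begin{align}\label{Aprime}
|\cA'|\lesssim y^{-2}\cA+y^{-1/4}|g| .
\end{align}
From now on we view $\cA$ as a function of $z$. Note that the integral of $y^{-1/4}|g|\,dy$ over $z_1\le z\le z_2$ is $O(\|g\|_{L^2}(z_2-z_1)^{1/2})$.

Let $\Lambda=C_0t^{1/6}$, where $C_0\ge1$ is a constant to be chosen, and let $z_0\ge0$. By (\ref{Aprime}), the oscillation of $\cA^2$ on the window $z_0+\Lambda\le z\le z_0+2\Lambda$ is $O(\cE)$, where
$$\cE\doteq\Lambda^{-2}\cA_*^2+\Lambda^{1/2}\|g\|_{L^2}\cA_* .$$
Equation (\ref{ode}) also gives
$$\cA^2-2z|U|^2=\frac1z\Big((U\cdot U')'+3|U|^4-U\cdot g+\frac{U\cdot U'}{2y}+\frac{|U|^2}{16y^2}\Big).$$
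Average this identity over the window against a function $\chi\in C_c^\infty((1,2))$. In the first term on the right, integrate by parts and use $|U\cdot U'|\lesssim\cA_*^2$. All terms on the right then contribute $O(\cE)$.

To express the result in terms of $x$, write $k=\sqrt{x/(3t)}=z/(3t)^{1/3}$, $k_0=z_0/(3t)^{1/3}$, and $h=\Lambda/(3t)^{1/3}$. Then
\begin{align}\label{average}
\frac1h\int_0^\infty\chi\Big(\frac{k-k_0}h\Big)|r|^2dx=\cA^2(z_0+\Lambda)\int\chi\,ds+O_\chi(\cE).
\end{align}
Fix $\chi\ge0$ with $\int\chi\,ds=1$. Denote the left-hand side of (\ref{average}) by $\sm(t,k_0)$, and let $\sm_*(t)=\sup_{k_0\ge0}\sm$. Formula (\ref{average}) bounds $\cA^2$ for $z\ge\Lambda$. For $1\le z\le\Lambda$, (\ref{Aprime}) gives $\cA(z)\lesssim\cA(\Lambda)+\Lambda^{1/2}\|g\|_{L^2}$. Hence
$$\cA_*^2\lesssim\sm_*+\cE+\Lambda\|g\|_{L^2}^2,$$
with a constant independent of $C_0$. Fix $C_0$ so large that the term $\Lambda^{-2}\cA_*^2$ can be absorbed. Since $\Lambda^{1/2}\|g\|_{L^2}\lesssim\eps t^{-1/15}$, we obtain
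\begin{align}\label{Astar}
\cA_*^2\lesssim\sm_*+\eps^2,\qquad\cE\lesssim t^{-1/15}(\cA_*^2+\eps^2).
\end{align}

\emph{Step 2: transport of mass.} Let $\rho=|r|^2$. By (\ref{cons}) and (\ref{Gdef}),
$$\rho_t+\Big(\frac{x\rho}t\Big)_x=\Big(\frac{r\cdot G}t-\frac{\rho_{xx}}2-3\rho^2\Big)_x+2r\cdot S .$$
For fixed $k_0$, let $\psi=h^{-1}\chi((k-k_0)/h)$, so that $\sm=\int\psi\rho\,dx$. Then
\begin{align*}
\partial_t\sm={}&\int\Big(\psi_t+\frac xt\psi_x\Big)\rho\,dx-\frac1t\int\psi_x\,r\cdot G\,dx\\
&+3\int\psi_x\rho^2dx+\frac12\int\psi_{xxx}\rho\,dx+2\int\psi\,r\cdot S\,dx .
\end{align*}
The variable $k$ depends only on $x/t$, and $h$ is a constant times $t^{-1/6}$. Therefore
$$\psi_t+\frac xt\psi_x=\frac1{6th}\chi_1\Big(\frac{k-k_0}h\Big),\qquad\chi_1(s)\doteq(s\chi(s))' .$$
Since $\int\chi_1ds=0$, (\ref{average}) shows that the first term in $\partial_t\sm$ is $O(\cE/t)$.

On the support of $\psi$ we have $k\ge h$. Thus $|\partial_x^n\psi|\lesssim h^{-1}(th^2)^{-n}\lesssim h^{-1}t^{-2n/3}$. Also $\rho\le t^{-2/3}$, and the integral of $\rho$ over this support is at most $2h\cA_*^2$. Using (\ref{Sright}) for the last of them, we bound the other four terms by constant multiples of
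$$t^{-\frac53+\frac1{12}+\frac1{100}}\eps\cA_*,\qquad t^{-4/3}\cA_*^2,\qquad t^{-2}\cA_*^2,\qquad t^{1/12}e^{-ct}\eps\cA_* .$$
Together with (\ref{Astar}), this gives $|\partial_t\sm|\lesssim t^{-16/15}(\sm_*+\eps^2)$, uniformly in $k_0$. Since $\sm_*(1)\lesssim\|r(1)\|^2_{L^2}\lesssim\eps^2$, Gr\"onwall's inequality yields $\sm_*\lesssim\eps^2$. Hence $\cA_*\lesssim\eps$, which proves the pointwise bounds for $y\ge1$.

\emph{Step 3: the region $y\le1$.} View (\ref{ode}) as a linear equation with the potential $y+2|U|^2$. Integrating from $y=1$, we get $|U|+|U'|\lesssim\eps$ on $[-4,1]$. For $y\le-4$ we have $y+2|U|^2\le y/2$. Pairing (\ref{ode}) with $yU$ on this half-line gives
$$\int_{-\infty}^{-4}\Big(|y||U'|^2+\frac12y^2|U|^2\Big)dy\le C\eps^2+\|g\|_{L^2}\|yU\|_{L^2(y<-4)} .$$
This bounds $|y|^{1/2}U'$ and $yU$ in $L^2(y<-4)$ by $C\eps$, and (\ref{ode}) then bounds $U''$. By the Sobolev inequality, $|y|^{1/2}|U|+|U'|\lesssim\eps$ for $y\le-4$.
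\end{proof}

We have $|r||r_x|=|U||U'|/(3t)$. By (\ref{Gbound}), the hypotheses of Lemma \ref{pointlemma} hold as long as $|U|\le1$ and $|U||U'|\le\delta_1$, where $\delta_1$ is a small fixed constant. At $t=1$ both quantities are $O(\eps)$. The lemma improves the two bounds to $O(\eps)$ and $O(\eps^2)$. By continuity, (\ref{point}) holds for all $t\ge1$. This proves (\ref{decay}), and (\ref{Gbound}) now gives
\begin{align}\label{gfinal}
\|g(t)\|_{L^2}\lesssim\eps\,t^{-\nu},\qquad\nu\doteq\frac16-C\eps^2 .
\end{align}

\subsection{The Painlev\'e limit}
Let $J=\im(\bar UU')$. By (\ref{ode}), $J'=\im(\bar Ug)$, and $J$ vanishes at $y=-\infty$. So (\ref{point}) and (\ref{gfinal}) give $|J|\le C_M\eps^2t^{-\nu}$ for $y\le M$. By (\ref{Xdef}),
$$3tr_t+xr_x+r=G_x+3t\big(i(4-2b)\im(\bar rr_x)r+S\big),$$
which in self-similar variables reads
$$3t\,\partial_tU=g'+i(4-2b)JU+(3t)^{4/3}S .$$
In view of (\ref{Sright}), $\partial_tU=O(\eps t^{-1-\nu})$ in $H^{-1}(-M,M)$. Hence $U(t)$ converges in this space, for every $M$, to a limit $u_P$ with error $O(\eps t^{-\nu})$.

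By (\ref{ode}), $U(t)$ is bounded in $H^2(-M,M)$. The convergence therefore also holds in $C^1$, and $u_P$ solves (\ref{PII}). Subtracting the two equations, we find on $(-M,M)$ that
$$\|U-u_P\|_{H^2}\lesssim\|U-u_P\|_{L^2}+\|g\|_{L^2}.$$
Interpolating the $L^2$ norm between $H^2$ and $H^{-1}$, we conclude that $\|U-u_P\|_{H^2}\lesssim\eps t^{-\nu}$. The solitons are exponentially small in $t$ for $|x|\le Mt^{1/3}$, so (\ref{asymp}) follows.

The function $u_P$ inherits the decay in (\ref{point}). Since $J\to0$, we have $\im(\bar u_Pu_P')=0$. Thus $\re u_P$ and $\im u_P$ solve the same linear equation $f''+(y+2|u_P|^2)f=0$ and have zero Wronskian. They are therefore linearly dependent, which means that $e^{-i\phi}u_P$ is real for some constant $\phi$. This finishes the proof of Theorem \ref{th3}.

\appendix
\section{Embedded eigenvalues for $\kappa=0$}\label{appA}
Let $d\ge0$ be an integer and let $\nu\in\R$. Put $m=\sqrt{1+3\nu^2}$ and $k=m+d$. For $n\in\{-d,-d+2,\dots,d\}$, define
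$$a_n=\big((n-k)^2-m^2\big)(n-k+3i\nu),\qquad c_n=\big((n+k)^2-m^2\big)(n+k+3i\nu).$$
Note that $a_d=c_{-d}=0$. Let $\Delta_d(m,\nu)$ be the determinant of the tridiagonal map of $\C^{d+1}$ given by
\begin{align}\label{tri}
e_n\mapsto a_ne_{n+2}+\big(a_n+c_n-4k(2k+1)(n+i\nu)\big)e_n+c_ne_{n-2}.
\end{align}

\begin{proposition}\label{propA}
A number $b$ belongs to $\Sigma_0$ if and only if $3-2b=k(k+2)$ for some $d$ and $\nu$ with $\Delta_d(m,\nu)=0$.
\end{proposition}
\begin{proof}
For $\kappa=0$ the operator $\cK$ is diagonal. If $(z,w)$ is an eigenfunction with $\int zQ\,dx=0$, then (\ref{virial}) also holds for $(z,0)$, and (\ref{gap}) forces $z=0$. So we must decide when $K_\beta w=\lambda w$, with $\beta=3-2b$ and $\lambda\in i\R$, has a nonzero exponentially decaying solution. Write $\lambda=2i\nu(1+4\nu^2)$ with $\nu\in\R$. Then
$$P(\mu)\doteq\mu^3-\mu-\lambda=\big((\mu-i\nu)^2-m^2\big)(\mu+2i\nu).$$

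In the variable $\tau=\tanh x$, the equation is Fuchsian with singular points $\pm1$ and $\infty$. At each of the points $\pm1$, the decaying solutions are the multiples of the Frobenius solution whose exponent has the largest real part. Consequently
$$w=(1+\tau)^{\frac{m+i\nu}2}(1-\tau)^{\frac{m-i\nu}2}f(\tau)=Q^me^{i\nu x}f(\tau),$$
where $f$ is analytic near $[-1,1]$. There are no other finite singular points, so $f$ is entire. It has polynomial growth because $\infty$ is a regular singular point. Thus $f$ is a polynomial, say of degree $d$.

At $x=i\pi/2$, the function $w$ behaves like a multiple of $(x-i\pi/2)^{-k}$ with $k=m+d$. The indicial equation there is $(k+1)(k(k+2)-\beta)=0$, so $\beta=k(k+2)$. Moreover, $Q^{-k}w$ is a linear combination of the functions $e_n=e^{(n+i\nu)x}$, $n=-d,-d+2,\dots,d$. For $\beta=k(k+2)$, one computes
$$4Q^{-k-2}(K_\beta-\lambda)Q^k=(1+e^{2x})P(\partial-k)+(1+e^{-2x})P(\partial+k)-4k(2k+1)\partial .$$
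This operator acts on the $e_n$ by (\ref{tri}). Hence $\Delta_d=0$. Conversely, a null vector of (\ref{tri}) gives an eigenfunction which decays like $e^{-m|x|}$.
\end{proof}

We can now prove Theorem \ref{th1}$(c)$. The determinant $\Delta_d$ is a polynomial in $(m,\nu)$ with coefficients in $\mathbb Q(i)$. It cannot vanish identically on the irreducible conic $m^2=1+3\nu^2$, because $\Sigma_0$ would then contain a half-line, contrary to Theorem \ref{th1}$(a)$. Its zeros on the conic are therefore algebraic. On the conic,
$$\Delta_0=-4ik(2k+1)\nu,\qquad\Delta_1=-\tfrac{16}3k^2m(2m+1)(2m+3)(m-2).$$
Thus $d=0$ gives only $k=1$, that is, $b=0$. The case $d=1$ gives only $k=3$, that is, $b=-6$. For $d\ge2$ we have $k\ge3$, and hence $b\le-6$.

Finally, let $n\ge0$ be an integer and $\beta=(2n+1)(2n+3)$. Then $-1/4$ is an eigenvalue of the P\"oschl--Teller operator $-\partial^2-\frac\beta4Q^2$, and the square of the eigenfunction lies in the kernel of $K_\beta$. Therefore $-2n(n+2)\in\Sigma_0$ for every $n\ge0$, and $\Sigma_0$ is infinite.

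\end{document}
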